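\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ULP}{\textsf{ULP}}
\newcommand{\NN}{\textsf{NN}}
\newcommand{\FN}{\textsf{FN}}
\newcommand{\Kill}{\textsc{Kill}}
\newcommand{\Finish}{\textsc{Finish}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Undecided LP in Linear Time, and the Query Complexity of\\ Covering by Monochromatic Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two problems of Ashur and Har-Peled in which labels are available only through an oracle. In \emph{undecided linear programming}, the $n$ hyperplanes of a linear program in $\R^d$ are known, but their orientations are not. For every fixed $d$, we solve this problem in $O(n)$ expected time with $O(\log n)$ separation queries. Such a result was known only for $d\le2$, and the best linear time algorithm in higher dimensions used $O(\log^{d-1}n)$ queries.

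In the second problem, $n$ points are covered by $k$ unknown monochromatic balls, and their colors are to be recovered by colored nearest-neighbor queries. We reduce the number of queries from $O(k^{d+2}\log^{2d+3}n)$ to $O(k^{(\lceil d/2\rceil+1)/2}\log n)$. In the plane this is $O(k\log n)$, which we prove optimal for $2\le k\le n^{1-\eps}$. We also show that the planar bound does not extend to high dimensions, where $k^{\Omega(\sqrt d)}$ queries are needed.
\end{abstract}

\section{Introduction}

Suppose that the geometry of a data set is known, but its labels are held by an oracle that is expensive to consult. If the labels have a simple geometric explanation, a few well-chosen queries may determine all of them. Ashur and Har-Peled \cite{AH21} studied several problems of this kind, and solved them with polylogarithmically many queries. We ask how many queries are really needed, and whether this number can be achieved by a fast algorithm.

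Throughout, the dimension $d$ is fixed, and hidden constants (including those in exponents) may depend on it. Running times are in the real RAM model, and exclude the work of the oracle.

\paragraph{Problem I: Undecided linear programs (\ULP).}
We are given a set $H$ of $n$ hyperplanes in $\R^d$. There is a hidden set of \emph{constraints}, each an open or closed halfspace bounded by a hyperplane of $H$. Given a point, the \emph{separation oracle} either declares it feasible, or returns a constraint of its choice that the point violates. We have to find a feasible point, or report that there is none. A hyperplane may contribute no constraint, so this includes the implicit variant of \cite{AH21}. We make no general position assumption.

\paragraph{Problem II: A single ball.}
We are given a set $P$ of $n$ points in $\R^d$, each secretly red or blue. An \NN{} query specifies a location and a color, and returns a nearest point of $P$ of that color, if there is one. An \FN{} query returns a furthest one. The goal is to find a ball that contains exactly the red points.

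\paragraph{Problem III: Covering by $k$ monochromatic balls.}
Now only \NN{} queries are allowed, and we are promised that $P$ can be covered by $k$ balls, none of which contains points of both colors. The goal is to determine the color of every point.

\paragraph{The challenge.}
Querying centerpoints of the surviving vertices of the arrangement solves a \ULP{} with $O(\log n)$ queries, but there are $\Theta(n^d)$ vertices. Prune and search is fast, but it pays a logarithmic factor in queries for each level of recursion on the dimension. In Problem III there is a further loss, since testing candidate balls one by one wastes a whole search on every wrong candidate.

\begin{figure}[t]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
dim & ref & running time & \# queries\\
\hline\hline
\multicolumn{4}{|c|}{Undecided LP}\\
\hline
any & \cite{MT94,AH21} & $\widetilde O(n^d)$ & $O(\log n)$\\
$d\ge2$ & \cite{AH21} & $O(n)$ & $O(\log^{d-1}n)$\\
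$d\ge3$ & \cite{AH21} & $\widetilde O(n^{1+\delta})$ & $O(\delta^{-1}\log^{d-2}n)$\\
any & Theorem~\ref{thm:ulp} & $O(n)$ & $O(\log n)$\\
\hline\hline
\multicolumn{4}{|c|}{Covering by $k$ monochromatic balls}\\
\hline
any & \cite{AH21} & $O(k^{d+2}n\log^{d+1}k)$ & $O(k^{d+2}\log^{2d+3}n)$\\
any & Theorem~\ref{thm:balls} & $O(n\log n+k^{O(1)})$ & $O(k^{(\lceil d/2\rceil+1)/2}\log n)$\\
$d\ge2$ & Theorem~\ref{thm:lb:plane} & & $\Omega(k\log(n/k))$\\
$d\ge131$ & Theorem~\ref{thm:lb:high} & & $\Omega(k^{\sqrt d/8-1/2})$\\
\hline
\end{tabular}
\caption{Previous and new bounds. Here $\delta>0$ is an arbitrary constant, and $\widetilde O$ hides polylogarithmic factors.}
\label{fig:results}
\end{figure}

\paragraph{Related work.}
Problem I is dual to learning a halfspace with equivalence queries \cite{Ang88}, and the centerpoint algorithm is due to Maass and Tur\'an \cite{MT94}. The bounds of Ashur and Har-Peled \cite{AH21}, listed in Figure~\ref{fig:results}, are the best we know of for the above problems. Hopkins et al.\ \cite{HKLM20} give nearly optimal bounds for point location when the algorithm, rather than the oracle, chooses the hyperplane to compare with. Black and So \cite{BS26} use nearest-neighbor queries to recover a point set whose locations are hidden.

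\subsection{Our results}

\begin{enumerate}[label=(\Alph*)]
\item \textsc{Undecided LP in any fixed dimension.} In Section~\ref{sec:ulp} we solve \ULP{} in $O(n)$ expected time with $O(\log n)$ queries. Logarithmically many queries are needed already for $d=1$, where the problem contains binary search. The same bounds follow for Problem II.

\item \textsc{Covering by $k$ balls.} In Section~\ref{sec:balls} we solve Problem III with $O(k^\gamma\log n)$ queries, where
\[
\gamma=(\lceil d/2\rceil+1)/2 .
\]
This is $O(k\log n)$ in the plane, and $O(k^{3/2}\log n)$ for $d=3,4$.

\item \textsc{Optimality in the plane.} In Section~\ref{sec:lb:plane} we prove a lower bound of $\Omega(k\log(n/k))$ for $d\ge2$. So the planar query complexity is $\Theta(k\log n)$ for $2\le k\le n^{1-\eps}$, and the dependence on $n$ in (B) is optimal for all $d\ge2$.

\item \textsc{The exponent of $k$ must grow with $d$.} In Section~\ref{sec:lb:high} we construct sets of $k^{O(1)}$ points that require $k^{\Omega(\sqrt d)}$ queries. This rules out any bound of the form $k^C\log^{O(1)}n$ with $C$ independent of $d$.
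\end{enumerate}

We do not determine the best exponent of $k$ for $d\ge3$. For large $d$ it lies between roughly $\sqrt d/8$ and $d/4$. Also, the running time in (B) is not comparable with the one stated in \cite{AH21}; for constant $k$ it is larger by a logarithmic factor.

\paragraph{Technical contribution.}
From \cite{AH21} we take the recursion on the faces of a cutting, and the elimination of a point set by centerpoint queries. We run all subproblems of the same dimension together, as in parametric search \cite{Meg83,Col87}. With large cuttings this leaves a constant number of batches, and gives $O(\log n)$ queries in $O(n\log n)$ time.

The remaining logarithm is the cost of finding which hyperplanes cut which simplices of a batch. To avoid it, we note that a hyperplane can spoil a centerpoint query only if it cuts a constant fraction of the current weight. Such hyperplanes can be located on demand, in the spirit of deferred data structures \cite{KMR88}, provided the weights change slowly. We ensure this by a nested soft maximum, a device known from metrical task systems on trees \cite{BCLL19,CL19}.

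For balls we use the familiar weight doubling scheme for set cover \cite{Cla95,BG95,AAABN09}. The new step is to query a ball that is useful whatever the answer is: it either labels many points, or refutes many candidates. Its existence follows from an incidence bound of Chan and Har-Peled \cite{CH23}.

\section{Algorithms for undecided LP}\label{sec:ulp}

\subsection{Preliminaries}

As in \cite{AH21}, an algorithm stops at its first feasible query, so we describe only the case where every query returns a constraint. Let $K$ be the intersection of the constraints returned so far. A set is \emph{alive} if it meets $K$, and \emph{dead} otherwise. If $\R^d$ is dead, the instance is infeasible. We assume that $n$ is large, since repeatedly querying a point of $K$ solves any instance with $O(n)$ queries.

\emph{Simplices} are relatively open, may have any dimension, and may have vertices at infinity (we use homogeneous coordinates). In particular, the signs of the coordinates partition $\R^d$ into $3^d$ simplices. A hyperplane \emph{cuts} a set if the set has points strictly on both of its sides. For a set $G$ of hyperplanes, $G(\sigma)$ denotes those that cut $\sigma$. We often use the following observation: if $h$ does not cut a relatively open convex set, then every halfspace bounded by $h$ either contains this set or avoids it.

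We need four standard tools; see \cite{Mat02} for the first two.
\begin{enumerate}[label=(T\arabic*)]
\item Given a simplex $\sigma$ and $m$ hyperplanes, one can in polynomial time \emph{triangulate} $\sigma$, that is, partition it into $O(1+m^d)$ simplices that none of the hyperplanes cut. One can also partition $\sigma$ into $O(1)$ simplices, each cut by at most $m/2$ of the hyperplanes.

\item A weighted finite point set in $\R^d$ has a \emph{centerpoint}, such that every halfspace containing it has at least a $1/(d+1)$ fraction of the weight. It can be computed in polynomial time.

\item Fix $m\ge2$ simplices. Which of them a hyperplane $h$ cuts is determined by the signs of $h$ at their vertices. We call this sign vector the \emph{class} of $h$. There are $m^{O(1)}$ classes, and after $m^{O(1)}$ preprocessing time, the class of $h$ is found in $O(\log m)$ time by point location in the dual arrangement \cite{DL76,Cla87}.

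\item A set $G$ of at most $n$ hyperplanes can be preprocessed in $O(n\log n)$ time, so that $G(\sigma)$ is reported, for any simplex $\sigma$, in $\widetilde O(n^{1-1/(d+1)})+O(|G(\sigma)|)$ time. This is simplex range reporting \cite{Mat92} on the coefficient vectors in $\R^{d+1}$.
\end{enumerate}

\subsection{Reduction to a constant number of batches}\label{sec:batches}

Let $T$ be a sufficiently large constant, and let $\delta=1/T$. In expressions of the form $n^{O(\delta)}$, the hidden constant does not depend on $T$. Let $p_t=n^{t\delta-1}$ for $1\le t<T$. The last rate $p_T$ will be either $1$ or $1/\log^2n$. Let $R_t$ contain each hyperplane of $H$ independently with probability $p_t$.

There are only $n^{O(1)}$ distinct sets $H(\sigma)$. By Chernoff's inequality, for a suitable constant $c$, with high probability we have $|R_t|\le2p_tn$ and
\begin{equation}\label{eq:good}
p_t|H(\sigma)|/2-c\log n\;\le\;|R_t(\sigma)|\;\le\;2p_t|H(\sigma)|+c\log n,
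\end{equation}
for all $t$ and all simplices $\sigma$. We assume this from now on. This event does not involve the oracle, and no other randomness is used in this section.

\paragraph{The algorithm.}
The procedure $\Kill_j(\Sigma)$ receives a family $\Sigma$ of disjoint simplices of dimension at most $j$, and makes all of them dead. For $t=1,\ldots,T$, it does the following.
\begin{enumerate}[label=(\roman*)]
\item Triangulate each $\sigma\in\Sigma$ with respect to $R_t(\sigma)$.
\item If $j>0$, make a single call to $\Kill_{j-1}$, on all the pieces whose dimension is smaller than that of the simplex they came from.
\item Replace each $\sigma\in\Sigma$ by its alive piece, or discard it if there is none.
\end{enumerate}
It then calls a procedure $\Finish(\Sigma)$, described below, that kills the remaining simplices. To solve the \ULP, we call $\Kill_d$ on the $3^d$ simplices that partition $\R^d$.

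\begin{lemma}\label{lem:batches}
Step (iii) is well defined. The algorithm makes $O(1)$ calls to \Kill{} and \Finish, each on $n^{O(\delta)}$ simplices. A simplex passed to \Finish{} is cut by no hyperplane of $R_T$, and by $O((\log n)/p_T)$ hyperplanes of $H$.
\end{lemma}

\begin{proof}
After step (ii), the convex set $K\cap\sigma$ is covered by the pieces of full dimension in $\sigma$. These are disjoint and open in $\sigma$, so at most one of them is alive, and killing it kills $\sigma$.

The recursion has depth $d$ and branching $T$. At the start of round $t>1$ we have $R_{t-1}(\sigma)=\emptyset$. By \eqref{eq:good}, $|H(\sigma)|=O((\log n)/p_{t-1})$, and therefore $|R_t(\sigma)|=O(n^\delta\log n)$. The latter bound also holds for $t=1$. Thus each level of the recursion multiplies the size of the family by $n^{O(\delta)}$. The last claim follows from step (i) and \eqref{eq:good}, for $t=T$.
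\end{proof}

In both versions of the algorithm, $K$ will have $O(\log n)$ constraints. So, apart from \Finish{} and the computation of the lists $R_t(\sigma)$, the total work is $n^{O(\delta)}\le\sqrt n$.

\subsection{Sublinear time after preprocessing}

The following intermediate result is needed in Section~\ref{sec:balls}.

\begin{lemma}\label{lem:sublinear}
One can preprocess $H$ in $O(n\log n)$ time so that, with high probability, every \ULP{} over $H$ can then be solved in $O(n^{1-1/(d+2)})$ time with $O(\log n)$ queries.
\end{lemma}

\begin{proof}
Take $p_T=1$, and build the structure of (T4) for each $R_t$. Computing all the lists takes $n^{O(\delta)}\cdot\widetilde O(n^{1-1/(d+1)})$ time, which is within the bound if $T$ is large.

The simplices passed to \Finish{} are not cut by any hyperplane of $H$. Pick one point in each alive simplex, and query a centerpoint of these points. The returned constraint excludes at least a $1/(d+1)$ fraction of the points, and hence their entire simplices. After $O(\log n)$ repetitions, all the simplices are dead.
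\end{proof}

\subsection{A linear time algorithm}

Now take $p_T=1/\log^2n$. By (T3), the lists $R_t(\sigma)$ for a whole family are computed in $O(|R_t|\log n)+n^{O(\delta)}=o(n)$ time. It remains to implement $\Finish(\Sigma)$. Each of its simplices is cut by $O(\log^3n)$ hyperplanes, but we do not know which ones.

\paragraph{A hierarchy of cells.}
Let $L=\lceil2\log_2\log_2n\rceil$. Apply (T1) to $R_1$ repeatedly, to obtain partitions $\Xi_0=\{\R^d\},\Xi_1,\ldots,\Xi_L$, each refining the previous one. They form a tree of degree at most $b=O(1)$. For $i\ge1$, each cell $v\in\Xi_i$ is a simplex with $|R_1(v)|\le|R_1|/2^i$. By \eqref{eq:good},
\begin{equation}\label{eq:cells}
|H(v)|=O(n/2^i)\qquad\text{for all }v\in\Xi_i .
\end{equation}
We build the structure of (T3) for each $\Xi_i$, and for $\Sigma$.

\paragraph{Fragments.}
Every hyperplane of $H$ has a \emph{rank}, initially $1$. A hyperplane of rank $i\le L$ is stored in the bucket of its class with respect to $\Xi_i$. A hyperplane of rank $L+1$ is \emph{exposed}, and for it we compute the simplices of $\Sigma$ that it cuts.

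A \emph{fragment} is a nonempty intersection of a simplex $\sigma\in\Sigma$, a leaf $v\in\Xi_L$, and a face of the arrangement of the exposed hyperplanes. Fragments are relatively open and convex. Each set $\sigma\cap v$ consists of at most $e^\lambda$ fragments, where $\lambda=O(\log\log n)$. Let $N(v)$ be the number of alive fragments in the leaf $v$.

\paragraph{Weights.}
Let $\theta_i=(i+1)^2/\ln n$ for $0\le i<L$, and let $\theta_L=1$. This sequence is increasing. The \emph{score} of a leaf is $\Phi(v)=\ln N(v)$, with $\ln0=-\infty$. The score of an internal cell $v\in\Xi_i$ is
\[
\Phi(v)=\frac1{\theta_i}\ln\sum_{u\text{ child of }v}e^{\theta_i\Phi(u)} .
\]
Consider the random walk that starts at the root, and moves from $v\in\Xi_i$ to its child $u$ with probability $\pi(u\mid v)=e^{\theta_i(\Phi(u)-\Phi(v))}$. At a leaf, it picks a uniformly random alive fragment. Let $\pi$ be the resulting distribution on fragments, and let $\pi_i$ be its marginal on $\Xi_i$. We write $\TV(\mu,\mu')=\max_A|\mu(A)-\mu'(A)|$.

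\paragraph{The algorithm.}
Let $\alpha=1/(4d+4)$. There are two operations.
\begin{description}
\item[Refresh.] Save a copy $\widehat\pi$ of $\pi$. For $i=1,\ldots,L$, in this order, consider every bucket of rank $i$. If the cells of $\Xi_i$ cut by its class have total $\widehat\pi_i$-mass at least $\alpha$, promote all its hyperplanes to rank $i+1$. Then recompute the fragments and $\pi$.
\item[Query.] Pick a point in each alive fragment, weight it according to $\pi$, and query a centerpoint of these points. Then recompute $\pi$.
\end{description}
\Finish{} starts with a refresh. As long as some fragment is alive, it performs a refresh if $\TV(\pi_L,\widehat\pi_L)>\alpha$, and a query otherwise.

\subsubsection{Analysis}

\begin{lemma}\label{lem:progress}
Every query kills fragments of total $\pi$-mass at least $2\alpha$.
\end{lemma}

\begin{proof}
Let $h$ bound the returned constraint. The picked points that violate it have mass at least $4\alpha$. The fragment of such a point dies, unless $h$ cuts it. If $h$ is exposed, it cuts no fragment. Otherwise, let $i\le L$ be its rank. By the last refresh, the cells of $\Xi_i$ that $h$ cuts have $\widehat\pi$-mass less than $\alpha$. So the leaves that $h$ cuts have $\widehat\pi$-mass less than $\alpha$, and $\pi$-mass less than $2\alpha$.
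\end{proof}

The next lemma shows that the score of the root pays both for progress and for the movement of $\pi$.

\begin{lemma}\label{lem:stable}
Let $N$ and $N'$ be two assignments of counts to the leaves, with $N'\le N$ and $N'\not\equiv0$. Let $\Phi,\pi$ and $\Phi',\pi'$ be their scores and distributions, and let $\Delta=\Phi(\R^d)-\Phi'(\R^d)$. Then
\begin{enumerate}[label=(\Alph*)]
\item $\sum_{v:\,N(v)>0}\pi_L(v)\bigl(1-N'(v)/N(v)\bigr)\le\Delta$, and
\item $\TV(\pi_i,\pi'_i)\le\theta_{i-1}\Delta$, for $1\le i\le L$.
\end{enumerate}
\end{lemma}

\begin{proof}
We consider only cells of positive $\pi$-mass. Let $x_v=\Phi(v)-\Phi'(v)\in[0,\infty]$, and let $f_\theta(x)=(1-e^{-\theta x})/\theta$. This function is at most $x$, and is nonincreasing in $\theta$. For an internal cell $v\in\Xi_i$, the definition of the scores gives $e^{-\theta_ix_v}=\sum_u\pi(u\mid v)e^{-\theta_ix_u}$. Equivalently, $f_{\theta_i}(x_v)=\sum_u\pi(u\mid v)f_{\theta_i}(x_u)$. By induction on $i\ge1$,
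\begin{equation}\label{eq:chain}
\Delta\;\ge\;\sum_{u\in\Xi_i}\pi_i(u)f_{\theta_{i-1}}(x_u)\;\ge\;\sum_{u\in\Xi_i}\pi_i(u)f_{\theta_i}(x_u).
\end{equation}
For $i=L$ we have $f_1(x_u)=1-N'(u)/N(u)$, which proves (A).

For (B), let $v_0,\ldots,v_i=u$ be the path from the root to $u\in\Xi_i$. If $x_u<\infty$, then
\[
\ln\frac{\pi'_i(u)}{\pi_i(u)}=\sum_{l<i}\theta_l(x_{v_l}-x_{v_{l+1}})\ge-\theta_{i-1}x_u,
\]
because the $\theta_l$ increase. Hence $\pi_i(u)-\pi_i'(u)\le\theta_{i-1}\pi_i(u)f_{\theta_{i-1}}(x_u)$, and this also holds if $x_u=\infty$. Sum over the cells with $\pi_i(u)>\pi_i'(u)$, and apply \eqref{eq:chain}.
\end{proof}

\begin{lemma}\label{lem:count}
\Finish{} performs $O(\log n)$ queries and $O(L^2)$ refreshes. For each $i$, the total distance traveled by $\pi_i$, measured by $\TV$, is $O(i^2)$.
\end{lemma}

\begin{proof}
Consider any finite initial part of the execution after which some fragment is still alive. Let $r$ be its number of refreshes, and let $V$ be the sum of the absolute changes of the root score during it. The root score stays nonnegative, and initially it is at most $\ln|\Sigma|+\sum_{i<L}(\ln b)/\theta_i=O(\log n)$.

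A query does not increase any count. A refresh multiplies each count by a factor between $1$ and $e^\lambda$, so it raises the root score by at most $\lambda$. Thus
\[
V\le O(\log n)+2\lambda r .
\]
Every operation changes all counts in the same direction, so Lemma~\ref{lem:stable}(B) applies to it, with the two assignments swapped for a refresh. Therefore $\pi_i$ travels at most $\theta_{i-1}V=i^2V/\ln n$. Between the starts of consecutive refreshes, $\pi_L$ travels more than $\alpha$. Hence
\[
r\le1+L^2V/(\alpha\ln n).
\]
Since $\lambda L^2=o(\log n)$, the two inequalities give $V=O(\log n)$ and $r=O(L^2)$. Finally, by Lemmas~\ref{lem:progress} and~\ref{lem:stable}(A), each query decreases the root score by at least $2\alpha$. So there are at most $V/(2\alpha)$ queries, plus the one that kills the last fragment.
\end{proof}

\begin{lemma}\label{lem:time}
\Finish{} runs in $O(n)$ time.
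\end{lemma}

\begin{proof}
There are $n^{O(\delta)}$ fragments and polylogarithmically many buckets. So everything other than placing hyperplanes in buckets and exposing them takes $n^{O(\delta)}$ time. The initial placement takes $O(n)$ time.

Fix $i$. By Lemma~\ref{lem:count}, there are $O(i^2)$ distributions on $\Xi_i$ such that $\pi_i$ is always within distance $\alpha/2$ of one of them. A hyperplane promoted to rank $i+1$ cuts cells of mass at least $\alpha/2$ in one of these distributions. For a fixed distribution, \eqref{eq:cells} and Markov's inequality show that only $O(n/2^i)$ hyperplanes do so. Thus $O(i^2n/2^i)$ hyperplanes ever reach rank $i+1$.

By (T3), such a promotion takes $O(\log|\Xi_{i+1}|)=O(i)$ time if $i<L$, and $O(\log n)$ time if $i=L$. The total is
\[
O\Bigl(\sum_{i<L}\frac{i^3n}{2^i}+\frac{L^2n\log n}{2^L}\Bigr)=O(n).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:ulp}
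For every fixed $d$, an undecided LP with $n$ hyperplanes in $\R^d$ can be solved in $O(n)$ time with $O(\log n)$ separation queries. The answer is always correct, and the bounds hold both with high probability and in expectation.
\end{theorem}

\begin{proof}
Combine Lemmas~\ref{lem:batches}, \ref{lem:count} and~\ref{lem:time}. If the algorithm exceeds the bound on its time or on its queries, we restart it with fresh samples.
\end{proof}

\begin{remark}
No exact exponentiation is needed. The distribution $\pi$ depends only on integer counts, and computing its entries up to an additive error of $1/n$ changes only the constants above.
\end{remark}

\section{Covering points by monochromatic balls}\label{sec:balls}

\subsection{A single ball}

We use the standard lifting. Let $D=d+1$, and identify the (possibly empty) ball $\{x:\|x\|^2\le\ip ax+a_0\}$ with the point $(a,a_0)\in\R^D$. The balls that contain a point $p$ form a closed halfspace $h_p^+$, bounded by a hyperplane $h_p$.

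In Problem II, a red point $p$ gives the constraint $h_p^+$, and a blue point gives its complement. As observed in \cite{AH21}, a blue \NN{} query and a red \FN{} query at the center $a/2$ implement the separation oracle. Theorem~\ref{thm:ulp} therefore gives the following.

\begin{theorem}
Given $n$ points in $\R^d$, one can find a ball that contains exactly the red points, or report that there is none, in $O(n)$ expected time with $O(\log n)$ expected \NN/\FN{} queries.
\end{theorem}

\subsection{A cover by $k$ balls}

To \emph{test} a ball for a color $\chi$, we ask for the point of the other color that is nearest to its center. This either certifies that all the points of $P$ in the ball have color $\chi$, or gives a \emph{witness}, a point of the other color inside the ball.

\subsubsection{Choosing a ball to test}

\begin{theorem}[\cite{CH23}]\label{thm:CH}
Let $D\ge2$ be fixed, and let $e=\lfloor D/2\rfloor$. If the incidence graph of $N$ points and $N$ halfspaces in $\R^D$ contains no $K_{s,s}$, then it has $O(s^{2/(e+1)}N^{2e/(e+1)}+sN)$ edges.
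\end{theorem}

For $D=d+1$ we have $(e+1)/2=\gamma\ge1$, so this bound is $O\bigl(((s/N)^{1/\gamma}+s/N)N^2\bigr)$.

\begin{lemma}\label{lem:deep}
There is a constant $c>0$ with the following property. Let $U$ be a nonempty finite point set, and let $\mathcal B$ be a finite family of balls with positive rational weights, of total weight at most $W$. Suppose that, on average over $p\in U$, the balls containing $p$ have weight at least $\eps W>0$. Then one can compute, in time polynomial in $|U|+|\mathcal B|$, a ball $B$ such that
\begin{enumerate}[label=(\roman*)]
\item $|B\cap U|\ge c\eps^\gamma|U|$, and
\item every point of $B$ lies in balls of $\mathcal B$ of total weight at least $c\eps^\gamma W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W'$ be the weight of $\mathcal B$, and let $\eps'=\eps W/W'$. In $\R^D$, replicate the balls in proportion to their weights, and the halfspaces $h_p^+$, for $p\in U$, equally often. This gives $N$ points and $N$ halfspaces, with at least $\eps'N^2$ incidences. After enlarging the halfspaces slightly, we can perturb the copies apart without changing the incidences.

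Apply Theorem~\ref{thm:CH} with the smallest $s$ for which there is no $K_{s,s}$. Then $s\ge2$ and $s=\Omega((\eps')^\gamma N)$, and the graph contains a $K_{s-1,s-1}$. So there are sets $X\subseteq U$ and $\mathcal B'\subseteq\mathcal B$ such that every ball of $\mathcal B'$ contains $X$, the size of $X$ is $\Omega(\eps^\gamma|U|)$, and the weight of $\mathcal B'$ is $\Omega((\eps')^\gamma W')=\Omega(\eps^\gamma W)$.

Let $B$ be a centerpoint of $\mathcal B'$ in $\R^D$. It lies in the convex hull of $\mathcal B'$, so it contains $X$, which gives (i). Every closed halfspace containing $B$ has weight at least $c\eps^\gamma W$, for a suitable $c$. Applying this to the halfspaces $h_p^+$ gives (ii).

The points of $\R^D$ with this last property form a polytope. It is the intersection of the convex hulls of the sets $\mathcal B\setminus Z$, over the polynomially many sets $Z$ of weight less than $c\eps^\gamma W$ that a halfspace cuts off. To compute a suitable $B$, try one point in each face of the arrangement of $\{h_p:p\in U\}$ inside this polytope.
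\end{proof}

\subsubsection{The algorithm}

We describe how to cover a given subset $U\subseteq P$ by certified balls. A \emph{candidate} is a pair $(S,\chi)$, where $S\neq\emptyset$ is the intersection of $U$ with a ball, and $\chi$ is a color. There are $M=O(|U|^D)$ candidates, and they can be listed in polynomial time. Fix a cover of $P$ by $k$ monochromatic balls. The at most $k$ candidates given by these balls and their colors are \emph{true}.

Each candidate $(S,\chi)$ holds a \emph{proposal}, which is a ball containing $S$. The candidate is \emph{rejected} when it is shown a point of the other color in its proposal. It then either makes a new proposal or quits. We specify the proposals later. For now we only assume that a true candidate never quits, and is rejected at most $\rho$ times.

All candidates start with weight $1$, and those that quit are removed. Let $W$ be the current total weight, and let $U'$ be the part of $U$ not yet covered by certified balls. While $U'\ne\emptyset$, we perform one of the following steps.
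\begin{enumerate}[label=(\Alph*)]
\item If for some $p\in U'$ the candidates with $p\in S$ have weight less than $W/(2k)$, double their weights. No query is made.
\item Otherwise, for some color $\chi$, the proposals of color $\chi$ satisfy the hypothesis of Lemma~\ref{lem:deep} for $U'$, with $\eps=1/(4k)$. Test the resulting ball for the color $\chi$. If it is certified, remove its points from $U'$. If a witness is returned, reject every candidate of color $\chi$ whose proposal contains the witness, and halve its weight.
\end{enumerate}

\subsubsection{Analysis}

\begin{lemma}\label{lem:weights}
The algorithm covers $U$ after $O(k^\gamma(\rho+\log2|U|))$ steps.
\end{lemma}

\begin{proof}
Let $\beta=c(4k)^{-\gamma}$. A successful test removes a $\beta$ fraction of $U'$, so there are at most $1+\beta^{-1}\ln|U|$ of them.

Suppose that there have been $a$ steps of type (A), and $f$ failed tests. By Lemma~\ref{lem:deep}(ii), a failed test multiplies $W$ by at most $1-\beta/2$. A step of type (A) multiplies $W$ by at most $1+1/(2k)$, and it doubles the weight of at least one true candidate. So some true candidate has weight at least $2^{a/k-\rho}$, and
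\[
2^{a/k-\rho}\le W\le M\exp\Bigl(\frac a{2k}-\frac{\beta f}2\Bigr).
\]
As $\ln2>1/2$, we get $a=O(k(\rho+\log M))$ and $f=O(\beta^{-1}(\rho+\log M))$.
\end{proof}

\begin{theorem}\label{thm:balls}
Let $P$ be a set of $n$ red and blue points in $\R^d$ that can be covered by $k\le n$ monochromatic balls. The colors of all the points can be determined with
\[
O\bigl(k^{(\lceil d/2\rceil+1)/2}\log n\bigr)
\]
colored \NN{} queries, by a deterministic polynomial time algorithm. A randomized algorithm achieves the same number of queries in $O(n\log n+k^{O(1)})$ time, with high probability.
\end{theorem}

\begin{proof}
For the deterministic algorithm, take $U=P$. The candidate $(S,\chi)$ proposes any ball whose intersection with $P$ is $S$, and quits when it is rejected. True candidates are never rejected, so Lemma~\ref{lem:weights} applies with $\rho=0$.

For the faster algorithm, preprocess the hyperplanes $\{h_p:p\in P\}$ once, by Lemma~\ref{lem:sublinear}. Each candidate $(S,\chi)$ runs its own copy of the solver of that lemma. Its hidden constraints are $h_p^+$ for $p\in S$, and the complement of $h_p^+$ for every $p\in P$ whose color is not $\chi$. If the solver queries a ball that misses a point of $S$, we return the corresponding constraint at once. Otherwise, the queried ball becomes the proposal, and the solver waits until a rejection supplies a violated constraint. The candidate quits if its solver reports infeasibility. The \ULP{} of a true candidate is feasible, so our assumption holds with $\rho=O(\log n)$. Thus any $U\subseteq P$ is covered by at most $\ell=O(k^\gamma\log n)$ certified balls, using at most $\ell$ queries.

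We work in phases. Fix a small constant $\eta>0$ and a large constant $C$. Let $P'$ be the set of points that are still unlabeled. A phase takes $U$ to be a random sample of $r=\lceil C\ell n^\eta\ln n\rceil$ points of $P'$ (or all of $P'$, if it is smaller), covers $U$, and labels every point in the certified balls. Unions of at most $\ell$ balls induce $n^{O(\ell)}$ subsets of $P'$. A fixed subset that misses more than an $n^{-\eta}$ fraction of $P'$ contains the sample with probability at most $n^{-C\ell}$. So, with high probability, each phase shrinks $P'$ by a factor of $n^\eta$, and there are $O(1)$ phases.

In a phase, the solvers and the steps take $r^{O(1)}n^{1-1/(D+2)}$ time. For small $\eta$, this is $k^{O(1)}n^{1-\Omega(1)}=O(n+k^{O(1)})$. Labeling $P'$ takes $O(n\log\ell+\ell^{O(1)})$ time, by lifting $P'$ to the paraboloid, and locating its points among the $\ell$ hyperplanes of the certified balls.
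\end{proof}

\begin{remark}
The value of $k$ need not be known. Try $k=1,2,4,\ldots$, and abandon a guess when it exceeds its bounds. Certified balls are correct whatever the guess is.
\end{remark}

\section{Lower bounds for covering by balls}

The bounds in this section apply to randomized algorithms that know $P$ and $k$, and output the correct coloring with probability at least $2/3$. They carry over to higher dimensions, because a query may be replaced by its projection onto the flat that contains $P$. Note also that on a finite point set, a halfspace can always be replaced by a ball.

\subsection{The plane}\label{sec:lb:plane}

\paragraph{The gadget.}
Let $m=2^h\ge2$, and let $\Lambda=64m^3$. For $0\le j<m$, let $s_j$ be obtained by reversing the $h$ bits of $j$, as in the van der Corput sequence. The gadget consists of the points $p_j=\Lambda^j(1,s_j)$, and two \emph{guards}, $\Lambda^{-1}(1,-1)$ and $\Lambda^{-1}(1,m)$. The \emph{slope} of the point $x(1,s)$ is $s$.

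For a hidden threshold $\tau\in\{0,\ldots,m-1\}$, the points of slope at most $\tau$ are red, and the others are blue. A line separates the two colors, so two monochromatic disks cover the gadget. The oracle breaks ties by a fixed order. A \emph{block} is a dyadic subinterval of $\{0,\ldots,m-1\}$. The indices $j$ whose slope lies in a block $I$ form a residue class modulo $m/|I|$.

\begin{lemma}\label{lem:gadget}
For every query and every block $I$ with $|I|\ge32$, there is a block $I'\subset I$ of size $|I|/32$ such that the answer is the same for all $\tau\in I'$.
\end{lemma}

\begin{proof}
Let $q=(q_1,q_2)$ be the query point. Put $\psi(s)=2(q_1+q_2s)$ and $\Psi=\max_{-1\le s\le m}|\psi(s)|$. The oracle minimizes, over the points $p=x(1,s)$ of the requested color,
\[
G(p)=\|q-p\|^2-\|q\|^2=x\bigl(x(1+s^2)-\psi(s)\bigr).
\]
Every point of the gadget has $|G(p)|\le2m^2x(x+\Psi)$.

Call $p_j$ \emph{irregular} if $|\psi(s_j)|<\Psi/(4m)$, or if $\Psi/(16m^3)<\Lambda^j<2\Psi$. Each condition holds for at most one $j$: the first because $\psi$ is affine, and the second by the choice of $\Lambda$. Consider a regular point $p_j$, and let $x=\Lambda^j$. If $x\ge2\Psi$, then $G(p_j)\ge x(x+\Psi)/3$. Otherwise $x(1+s_j^2)\le\Psi/(8m)$, so $G(p_j)$ has the sign of $-\psi(s_j)$, and $|G(p_j)|\ge x(x+\Psi)/(16m)$. In both cases, $|G(p_j)|$ exceeds the value of $|G|$ at the guards and at all points of smaller index.

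There is a guard of each color, so a regular point with $G>0$ is never the answer. Call the other regular points \emph{active}. They are the regular $p_j$ with $\psi(s_j)>0$ and $j\le J$, for some $J<m$ that depends only on $q$. Among active points, a larger index means a smaller distance to $q$.

Split $I$ into quarters $I_1<I_2<I_3<I_4$, and suppose that the query asks for red. For some $a\in\{1,2\}$, the function $\psi$ is either nowhere positive or everywhere positive on $I_a$.

In the first case, no active point has its slope in $I_a$. Let $I'$ be an eighth of $I_a$ that avoids the slopes of the irregular points. For $\tau\in I'$, the colors of all possible answers are fixed.

In the second case, take $\tau\in I_4$, and let $\Delta=4m/|I|$. We claim that an active point of index at most $J-3\Delta$ is never the answer. Indeed, if there is such a point, then three indices in $(J-3\Delta,J]$ have their slopes in $I_a$. One of these three points is regular, and hence active, red, and closer to $q$. So the possible answers are the guards, the irregular points, and the points with index in $(J-3\Delta,J]$. At most $2+3$ of them have their slopes in $I_4$. Let $I'$ be an eighth of $I_4$ that avoids these slopes.

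For a blue query, use $a\in\{3,4\}$, and replace $I_4$ by $I_1$ in the second case.
\end{proof}

\begin{theorem}\label{thm:lb:plane}
For $d\ge2$ and $2\le k\le n/2$, there is a set of at most $n$ points in $\R^d$ on which Problem III requires $\Omega(k\log(n/k))$ queries.
\end{theorem}

\begin{proof}
Let $\kappa=\lfloor k/2\rfloor$, and let $m=2^h$ be the largest power of two with $\kappa(m+2)\le n$. Then $h=\Omega(\log(n/k))$. Choose $\kappa$ sites in the plane, no four on a circle or a line. Place at each site a tiny copy of the gadget, scaled together with its covering disks for all thresholds. The thresholds of the copies are independent and uniformly random.

Given a query, consider the disk around the query point whose boundary passes through the nearest guard of the requested color. This disk contains the answer, and it does not depend on the thresholds. If the copies are small enough, it meets at most three of them. Otherwise, letting their size tend to zero, we would get a nonzero function $\lambda\|y\|^2+\ip\omega y+\omega_0$ that is nonnegative at all sites and vanishes at four of them.

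For each query, and each of these at most three copies, we reveal the leading unrevealed bits of the threshold, five at a time, until the answer within that copy is determined. If fewer than five bits remain, we reveal them all. By Lemma~\ref{lem:gadget}, each group of five bits ends this process with probability at least $1/32$. So a query reveals $O(1)$ bits in expectation, and the unrevealed bits remain uniform.

If a bit is unrevealed at the end, the algorithm errs with probability at least $1/2$. Hence all $\kappa h$ bits are revealed with probability at least $1/3$, and the number of queries is $\Omega(\kappa h)$.
\end{proof}

\subsection{High dimensions}\label{sec:lb:high}

\paragraph{Idea.}
We construct a default coloring, and many valid colorings, each differing from it on its own set of points. The red balls of a valid coloring contain some points that are blue by default, and vice versa. We arrange that a ball which is monochromatic in the default coloring meets only a constant number of these sets. The starting point is the incidence structure of hyperplanes in a grid, as in \cite{BK03}, turned into halfspaces by squaring, as in \cite{Eri96}.

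Fix an even $t\ge10$. Let $m$ be large, let $[m]=\{1,\ldots,m\}$, and let $M=\lfloor m^{t/4}/5\rfloor-1$.

\begin{lemma}\label{lem:vectors}
There are vectors $x_0,\ldots,x_M\in[m]^t$ such that, for every $1\le q\le t+1$, any $q$ of them have rank greater than $q/2$.
\end{lemma}

\begin{proof}
Choose the vectors independently and uniformly. If $q$ of them have rank at most $r=\lfloor q/2\rfloor\le t/2$, then some $r$ of these span the rest. A subspace of dimension at most $r$ contains at most $m^r$ grid points. So this event has probability at most $2^qm^{-(t-r)(q-r)}\le(2m^{-t/4})^q$. Summing over all subsets gives at most $\sum_{q\ge1}(2/5)^q<1$.
\end{proof}

Let $E=t(t+3)/2$, and let $\phi:\R^t\to\R^E$ list all monomials of degree one and two. Every quadratic polynomial in $x$ is an affine function of $\phi(x)$. For $i\in[M]$ and $c\in[tm^2]$, define affine functions $g_{i,c}$ and $L_i$ on $\R^E$ by
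\[
g_{i,c}(\phi(x))=(\ip{x_i}x-c)^2\qquad\text{and}\qquad L_i(\phi(x))=\|x-x_i\|^2 .
\]
For a set $T\subseteq\{0,\ldots,M\}$ of size $t+1$, let $y_T$ be the average of the points $\phi(x_j)$, $j\in T$.

\begin{lemma}\label{lem:blockers}
There is a set $Q\subset\R^E$ of $m^{O(1)}$ points with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Every $y_T$ lies in the interior of the convex hull of $Q$.
\item At each $w\in Q$, at most one of the functions $g_{i,c}$ is negative, and the others are positive.
\item The coordinates of all the points of $Q$ are algebraically independent over $\mathbb Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $T$. We have $g_{i,c}(y_T)\ge0$, with equality exactly when $\ip{x_i}{x_j}=c$ for all $j\in T$. By Lemma~\ref{lem:vectors}, the differences of the vectors $x_j$, $j\in T$, span a space of dimension at least $t/2$. The vectors $x_i$ for which equality holds are orthogonal to this space, so they have rank at most $t/2$. By Lemma~\ref{lem:vectors} again, there are fewer than $t$ of them, each with a single value of $c$.

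The functions $g_{i,c}$ that vanish at $y_T$ have independent linear parts. Indeed, a dependence among $q<t$ of them, with nonzero coefficients $\mu_i$, gives $\sum\mu_ix_ix_i^{\mathsf T}=0$. Let $X$ be the $q\times t$ matrix with these rows $x_i$. Its column space is then orthogonal to its own image under the invertible matrix $\mathrm{diag}(\mu)$. So $X$ has rank at most $q/2$, which is a contradiction.

Extend these functions to a system of affine coordinates with origin $y_T$. In these coordinates, take the $E+1$ points $\xi\mathbf1$ and $\xi(\mathbf1-2E\,\mathbf e_l)$, for $l\in[E]$. Here $\mathbf1$ is the all-ones vector, $\mathbf e_l$ is a unit vector, and $\xi>0$ is small. These points span a simplex with $y_T$ in its interior. Each of them has at most one negative coordinate, and no zero coordinate. The remaining functions $g_{i,c}$ are positive near $y_T$.

Let $Q$ be the union of these sets over all $T$. Properties (i) and (ii) are open conditions, so a generic perturbation gives (iii).
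\end{proof}

The \emph{label} $\ell(w)$ of $w\in Q$ is $i$ if $g_{i,c}(w)<0$ for some $c$, and is $0$ if there is no such $i$. Every $i\in[M]$ occurs as a label. Indeed, $M>t^2m^2$ for large $m$, so $t+1$ of the vectors have the same inner product $c$ with $x_i$. Then $g_{i,c}$ vanishes at some $y_T$, and by (i) it is negative somewhere on $Q$.

\paragraph{The construction.}
Let $d=2E+1=t^2+3t+1$, and write the points of $\R^d$ as $(u,v,z)\in\R^E\times\R^E\times\R$. For a small $\eps>0$, the set $P$ contains four points for each $w\in Q$:
\begin{align*}
a_w&=(\phi(x_{\ell(w)}),\,w,\,0), & a'_w&=(\phi(x_{\ell(w)}),\,w,\,-\eps),\\
b_w&=(w,\,\phi(x_{\ell(w)}),\,1), & b'_w&=(w,\,\phi(x_{\ell(w)}),\,1+\eps).
\end{align*}
In the \emph{default} coloring, $a_w$ and $b'_w$ are red, while $b_w$ and $a'_w$ are blue. For $i\in[M]$, \emph{coloring $i$} is obtained by flipping the colors of $a_w$ and $b_w$, for all $w$ with $\ell(w)=i$. These $M$ colorings are distinct. In each of them, and in the default one, the isometry $(u,v,z)\mapsto(v,u,1-z)$ exchanges red and blue.

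\begin{lemma}\label{lem:valid}
In coloring $i$, the set $P$ can be covered by $2(tm^2+1)$ monochromatic balls.
\end{lemma}

\begin{proof}
By symmetry, it suffices to cover the red points by $tm^2+1$ halfspaces that contain no blue point. The halfspace $z>1$ covers the points $b'_w$. For each $c\in[tm^2]$, take the halfspace
\[
g_{i,c}(u)-\eta z+\eta'\bigl(\tfrac12-L_i(u)\bigr)<0,
\]
where $\eta>0$ is small, and $\eta'>0$ is much smaller than $\eta\eps$.

At $a'_w$, the left side is at least $\eta\eps-O(\eta')>0$. At $b_w$, it has the sign of $g_{i,c}(w)$. So these halfspaces cover $b_w$ exactly when $\ell(w)=i$. At $a_w$, with $j=\ell(w)$, the left side is negative exactly when $\ip{x_i}{x_j}=c$ and $j\neq i$. So they cover $a_w$ exactly when $\ell(w)\ne i$.
\end{proof}

\begin{lemma}\label{lem:few}
The following holds for all sufficiently small $\eps$. Let $G(y)=\lambda\|y\|^2+\ip\omega y+\omega_0$ be nonnegative at all points that are blue by default. Then the points $a_w$ with $G(a_w)<0$ have at most $d+2$ distinct labels.
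\end{lemma}

\begin{proof}
Otherwise, there are counterexamples $G_\eps$ for a sequence $\eps\to0$. Normalize their coefficient vectors to have length one. Passing to a subsequence, we may assume that they converge to some $G\ne0$, and that they are all negative on the same set $Y$ of $d+3$ points $a_w$ with distinct labels.

Write $\omega=(\omega_u,\omega_v,\omega_z)$. For $a_w\in Y$ we have $G_\eps(a_w)<0\le G_\eps(a'_w)$. So the coefficients of $G_\eps$ satisfy $\lambda\eps^2-\omega_z\eps>0$. In the limit, $G$ vanishes on $Y$, has $\omega_z\le0$, and is nonnegative at every $b_w$.

Suppose that $(\lambda,\omega_v)\neq0$. The coefficients of $G$ generate a field of transcendence degree at most $d+2$ over $\mathbb Q$. For $a_w\in Y$, the equation $G(a_w)=0$ is a nontrivial polynomial equation for $w$ over this field, since $\phi(x_{\ell(w)})$ is integral. So the $(d+3)E$ coordinates of these points $w$ have transcendence degree at most
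\[
d+2+(d+3)(E-1)<(d+3)E,
\]
contradicting Lemma~\ref{lem:blockers}(iii).

Therefore $G=g(u)+\omega_zz$, with $g$ affine. The function $g$ vanishes at $\phi(x_j)$ for $d+3\ge t+1$ values of $j$, and hence at some $y_T$. On the other hand, $G(b_w)\ge0$ gives $g(w)\ge-\omega_z\ge0$ for all $w\in Q$. By Lemma~\ref{lem:blockers}(i), $g$ is identically zero. Then $\omega_z=0$ and $G=0$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:lb:high}
Let $t\ge10$ be even, and let $d\ge t^2+3t+1$. For every sufficiently large $k$, there is a set of $k^{O(1)}$ points in $\R^d$ on which Problem III requires $\Omega(k^{t/8})$ queries, even if \FN{} queries are also allowed. In particular, $\Omega(k^{\sqrt d/8-1/2})$ queries are needed for all $d\ge131$.
\end{theorem}

\begin{proof}
We may assume that $d=t^2+3t+1$. Let $m$ be the largest integer with $2(tm^2+1)\le k$, so that $M=\Theta(k^{t/8})$. The hidden coloring is coloring $i$, for a uniformly random $i\in[M]$. It is valid by Lemma~\ref{lem:valid}.

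For every query, fix an answer that is correct for the default coloring. The oracle gives this answer whenever it is also correct for coloring $i$. Consider a blue \NN{} query at $q$, whose default answer $p$ is at distance $r$ from $q$. This answer is correct for coloring $i$, unless $p$ is flipped, or some $a_w$ with label $i$ is at distance less than $r$ from $q$. Apply Lemma~\ref{lem:few} to $G(y)=\|y-q\|^2-r^2$. It shows that the default answer fails for at most $d+3$ values of $i$. For an \FN{} query use $-G$, and for a red query use the symmetry.

Fix the random bits of an algorithm that makes at most $N$ queries, and run it with the default answers. For all but $(d+3)N$ values of $i$, the real execution is identical to this one, and its output is correct for at most one of these values. So the probability of success is at most $((d+3)N+1)/M$, which gives $N=\Omega(M)$.

For the last claim, the largest even $t$ with $t^2+3t+1\le d$ satisfies $t>\sqrt d-4$.
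\end{proof}

\end{document}
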